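\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\newcommand{\pp}{\pi\mathfrak p}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathcal G}
\newcommand{\bv}[1]{[\![#1]\!]}

\title[The pseudo-intersection number of an ultrafilter]
{On the cofinality of the pseudo-intersection number of an ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudo-intersection number, Ramsey ultrafilter, matrix forcing}
\subjclass{03E17, 03E35}

\begin{document}

\begin{abstract}
The pseudo-intersection number $\pp(U)$ of an ultrafilter can be singular,
which answers a question of Brendle and Shelah. Any singular cardinal of
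uncountable cofinality is possible, with $U$ Ramsey and
$\pp(U)<\mathfrak b=\mathfrak s=\mathfrak c$. We use a tree of matrix
iterations, adapting the method by which Dow and Shelah made the splitting
number singular.
\end{abstract}

\maketitle

\section{Introduction}

We use the standard names $\mathfrak p,\mathfrak b,\mathfrak s,\mathfrak c$
for cardinal invariants of the continuum, and all ultrafilters on $\omega$
are free. A \emph{pseudo-intersection} of a family of subsets of $\omega$ is
an infinite set almost contained in each of its members. For an ultrafilter
$U$, the cardinal $\pp(U)$ is the least size of a subfamily of $U$ with no
pseudo-intersection. Equivalently, it is the least number of neighborhoods
of $U$ in $\beta\omega\setminus\omega$ whose intersection has empty
interior. Always $\mathfrak p\le\pp(U)\le\mathfrak s$. An ultrafilter is
\emph{Ramsey} if every $f\in\omega^\omega$ is constant or one-to-one on one
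of its members.

Brendle and Shelah \cite{BrS} studied $\pp(U)$ and identified it with the
covering number of the ideal of Ramsey null sets relative to $U$. The
variant in which the pseudo-intersection must belong to $U$ is always
regular. In the questions closing \cite{BrS} they ask whether $\pp(U)$ can
be singular. Dow and Shelah \cite{DS} later proved that the upper bound
$\mathfrak s$ can be singular. That does not decide the question, since
$\pp(U)$ can be smaller than $\mathfrak s$ for every $U$ \cite{DS2}, and we
know of no earlier example of a singular value. There is one easy
restriction.

\begin{proposition}\label{easy}
If $\pp(U)\le\mathfrak b$, and in particular if $U$ is Ramsey, then $\pp(U)$
has uncountable cofinality.
\end{proposition}

\begin{proof}
A Ramsey ultrafilter has $\mathfrak b$ members whose increasing enumerations
form an unbounded family, and these have no pseudo-intersection. Now suppose
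that $\theta=\pp(U)\le\mathfrak b$ has countable cofinality, so that
$\theta<\mathfrak b$. Write a given $F\in[U]^\theta$ as an increasing union
of sets $F_n$ of size less than $\theta$, and let $A_n$ be a
pseudo-intersection of $F_n$. For $Y\in F$ choose $f_Y\in\omega^\omega$ with
$A_n\setminus f_Y(n)\subseteq Y$ for all large $n$. If $f$ dominates every
$f_Y$, then any increasing sequence of points $y_n\in A_n\setminus f(n)$
enumerates a pseudo-intersection of $F$. This contradicts the definition of
$\theta$.
\end{proof}

Our result is the following.

\begin{theorem}\label{main}
Let $\lambda$ be a singular cardinal of uncountable cofinality, and assume
$2^\lambda=\lambda^+$ and $\square_\lambda$. Then some ccc poset $\mathbb P$
forces that there is a Ramsey ultrafilter $U$ with
\[
 \pp(U)=\lambda<\mathfrak b=\mathfrak s=\mathfrak c=\lambda^+ .
\]
\end{theorem}

The two assumptions hold in $L$, so for example $\pp(U)=\aleph_{\omega_1}$
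is consistent relative to ZFC. Regular uncountable values are obtained from
Martin's axiom. Hence the values of $\pp(U)$ for Ramsey $U$ in ccc
extensions of $L$ are exactly the cardinals of uncountable cofinality. We do
not decide whether $\pp(U)$ can have countable cofinality when it exceeds
$\mathfrak b$.

The idea we take from \cite{DS} is to use a matrix iteration \cite{BlS,BF}
with $\cf(\lambda)$ rows. Every real lies in some row, each row is guarded
by its own block of Cohen reals, and an iterand is left out of the rows
whose blocks it could damage too much. In \cite{DS} the damage is limited by
forcing with filters of small character. We force with ultrafilters, and
limit instead the number of these iterands in each row. The rows then vary
with the stage and form a tree. We never force with $U$ itself. It is the
limit of a net of ultrafilters with which we do force.

\section{Avoiding a set of integers}

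In this section $M\subseteq M'$ are intermediate models of a generic
extension of $V$. An ultrafilter on a Boolean algebra of $V$ may belong to
an extension and need not be generic.

\begin{definition}\label{avoid}
\begin{enumerate}
\item An ultrafilter $W$ on $\omega$ \emph{avoids} $c\subseteq\omega$
\emph{over} $M$ if every $h\in\omega^\omega\cap M$ with $h^{-1}[c]\in W$ is
constant on a member of $W$.
\item Let $\mathbb A$ be a complete subalgebra of a complete Boolean algebra
$\B$, and let $\dot c$ be a $\B$-name of a subset of $\omega$. An
ultrafilter $\G$ on $\B$ \emph{fixes} a name $\dot m$ of an integer if
$\bv{\dot m=m}\in\G$ for some $m$. It \emph{avoids} $\dot c$ \emph{over}
$\mathbb A$ if it fixes every $\mathbb A$-name $\dot m$ of an integer with
$\bv{\dot m\in\dot c}\in\G$.
\item A set $R\subseteq[\omega]^{\le r}$, where $r<\omega$, is
\emph{unbounded} if for each $n$ it has a member disjoint from $n$. A family
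$\mathcal C$ of subsets of $\omega$ is \emph{sparse over} $M$ if, for every
unbounded $R\in M$ and every finite $\mathcal C_0\subseteq\mathcal C$, some
member of $R$ is disjoint from $\bigcup\mathcal C_0$.
\end{enumerate}
\end{definition}

For an ultrafilter $W$, the conditions of $\mathbb L(W)$ are the trees
$T\subseteq\omega^{<\omega}$ with a stem such that
$\{n:t^\frown n\in T\}\in W$ whenever $t\in T$ extends the stem. This poset
is $\sigma$-centered. Its generic real $g$ determines the generic filter and
is dominating, and the range of $g$ is a pseudo-intersection of $W$. Write
$s\Vdash^*\varphi$ if some condition with stem $s$ forces $\varphi$. The
next lemma is known.

\begin{lemma}\label{pure}
Let $W$ be an ultrafilter of $M'$.
\begin{enumerate}
\item $s\Vdash^*\varphi$ if and only if
$\{n:s^\frown n\Vdash^*\varphi\}\in W$. Exactly one of $s\Vdash^*\varphi$
and $s\Vdash^*\neg\varphi$ holds.
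\item Suppose $W\cap M\in M$. Then every maximal antichain of
$\mathbb L(W\cap M)^M$ lying in $M$ is maximal in $\mathbb L(W)^{M'}$. For
statements about $M[g]$, the relation $\Vdash^*$ is the same for the two
posets.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence in (1) follows by restricting and gluing trees. Conditions
with the same stem are compatible, so at most one alternative holds. If
neither held at $s$, the equivalence would give a condition with stem $s$
such that neither holds at any of its nodes extending $s$. No extension of
that condition would decide $\varphi$.

The first assertion of (2) is due to Shelah \cite{Sh}; see also
\cite[Lemma 4.4]{DS}. It shows that the relation computed in $M$ implies the
one computed in $M'$. By (1), the two agree.
\end{proof}

The following is a form of the preservation of $\omega$-hitting families by
Laver forcing; compare \cite{BD,BH} and \cite[Section 2]{DS}.

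\begin{lemma}\label{laver}
Suppose that $W$ is an ultrafilter of $M'$, that $W\cap M\in M$, and that
$W$ avoids $c\in M'$ over $M$. Let $\dot m\in M$ be an
$\mathbb L(W\cap M)$-name of an integer. If $s\Vdash^*\dot m\in c$, then
$s\Vdash^*\dot m=m$ for some $m$.
\end{lemma}

\begin{proof}
Call $s$ bad if it is a counterexample, and suppose $s$ is bad. Let $h(n)$
be the $m$ such that $s^\frown n\Vdash^*\dot m=m$, or $0$ if there is none.
By Lemma \ref{pure}, $h\in M$, and $s^\frown n\Vdash^*\dot m\in c$ for
$W$-almost all $n$.

If $W$-almost no $s^\frown n$ were bad, then for $W$-almost all $n$ we would
have $s^\frown n\Vdash^*\dot m=h(n)$ and $h(n)\in c$. Then $h$ would have a
constant value $m$ on a member of $W$, giving $s\Vdash^*\dot m=m$. So
$W$-almost all immediate successors of a bad node are bad. There is
therefore a condition with stem $s$ all of whose nodes extending $s$ are
bad. No extension of it decides $\dot m$, which is impossible.
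\end{proof}

\section{A tree of matrix iterations}

From now on $\lambda$ is as in Theorem \ref{main}, $\kappa=\cf(\lambda)$,
and $\langle\lambda_\xi:\xi<\kappa\rangle$ is an increasing sequence of
infinite cardinals with supremum $\lambda$. We use $\square_\lambda$ only
for the next lemma. Decompositions of this kind are well known (see
\cite{T}), and we include a proof of the form we need.

\begin{lemma}\label{square}
There are sets $Z^\gamma_\xi\subseteq\gamma$, for $\gamma<\lambda^+$ and
$\xi<\kappa$, such that:
\begin{enumerate}
\item $|Z^\gamma_\xi|\le\lambda_\xi$, and the sets $Z^\gamma_\xi$ increase
with $\xi$ and have union $\gamma$;
\item if $\zeta\in Z^\gamma_\xi$, then $Z^\zeta_\xi=Z^\gamma_\xi\cap\zeta$;
\item $Z^{\gamma+1}_\xi=Z^\gamma_\xi\cup\{\gamma\}$;
\item $Z^\gamma_\xi$ is empty, has a largest element, or is cofinal in
$\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
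As $\lambda$ is singular, there is a $\square_\lambda$-sequence
$\langle C_\delta\rangle$ whose clubs have order type less than $\lambda$.
Let $C'_\delta$ be the set of limit points of $C_\delta$ below $\delta$. We
define the sets by recursion, arranging also that
$C'_\delta\subseteq Z^\delta_\xi$ whenever $|C_\delta|\le\lambda_\xi$. Only
limit ordinals $\delta$ need attention.

If $C'_\delta$ is cofinal in $\delta$, put
$Z^\delta_\xi=\bigcup_{\gamma\in C'_\delta}Z^\gamma_\xi$ when
$|C_\delta|\le\lambda_\xi$, and $Z^\delta_\xi=\emptyset$ otherwise. In the
first case, any $\gamma<\gamma'$ in $C'_\delta$ satisfy
$\gamma\in C'_{\gamma'}\subseteq Z^{\gamma'}_\xi$.

If $C'_\delta$ is bounded, choose an increasing sequence
$\langle\gamma_n:n<\omega\rangle$ cofinal in $\delta$, with
$\gamma_0=\max C'_\delta$ if $C'_\delta\ne\emptyset$. Let $Z^\delta_\xi$ be
the union of the sets $Z^{\gamma_n+1}_\xi$ over those $n$ such that
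$\gamma_m\in Z^{\gamma_{m+1}}_\xi$ for all $m<n$. The index $0$ always
qualifies, and each $n$ qualifies for all large $\xi$.

In both cases we take the union of at most $\lambda_\xi$ sets which
end-extend one another. The requirements follow from the induction
hypothesis.
\end{proof}

Let $\alpha_*$ be the ordinal product $\lambda\cdot\kappa$, and let
$\mathcal A=[\lambda]^{<\lambda}$, computed in $V$. Since
$|\mathcal A|\le\lambda^+$, we can choose $S\subseteq[\alpha_*,\lambda^+)$
with unbounded complement in $\lambda^+$, and sets $a_\beta\in\mathcal A$
for $\beta\in S$, so that each member of $\mathcal A$ occurs cofinally
often. Put $a_\beta=\emptyset$ for $\beta\notin S$.

\begin{definition}
The set $X^\alpha_\xi$ of coordinates in \emph{row $\xi$ at stage $\alpha$}
is $\min(\alpha,\lambda\cdot\xi)$ if $\alpha\le\alpha_*$. For
$\alpha=\alpha_*+\gamma<\lambda^+$ it is
\[
 X^\alpha_\xi=(\lambda\cdot\xi)\cup
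 \{\alpha_*+\zeta:\zeta\in Z^\gamma_\xi,\
 |a_{\alpha_*+\zeta}|\le\lambda_\xi\}.
\]
Let $J^\alpha_\xi=\emptyset$ if $\alpha<\alpha_*$, and otherwise let
\[
 J^\alpha_\xi=\lambda\setminus\bigcup\{a_\beta:\beta\in X^\alpha_\xi\}.
\]
We say that $\xi$ is \emph{active} at $\alpha>0$ if $X^\alpha_\xi$ is
cofinal in $\alpha$. For $\alpha=\beta+1$ this means that
$\beta\in X^\alpha_\xi$.
\end{definition}

\begin{lemma}\label{rows}
\begin{enumerate}
\item The sets $X^\alpha_\xi$ increase with $\xi$ and have union $\alpha$.
\item If $\beta\in X^\alpha_\xi$, then $X^\beta_\xi=X^\alpha_\xi\cap\beta$.
Moreover $J^\alpha_\xi\subseteq J^\beta_\xi$, unless
$\beta<\alpha_*\le\alpha$.
\item If $\alpha\ge\alpha_*$, then $J^\alpha_\xi\ne\emptyset$.
\item If $0<\alpha\ne\alpha_*$ and $\xi$ is not active at $\alpha$, then
$X^\alpha_\xi=X^\beta_\xi$ and $J^\alpha_\xi=J^\beta_\xi$ for some
$\beta<\alpha$.
\end{enumerate}
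\end{lemma}

\begin{proof}
Items (1) and (2) come from Lemma \ref{square}, and (3) holds because
$|\lambda\setminus J^\alpha_\xi|\le\lambda_\xi$. In (4) take
$\beta=\lambda\cdot\xi$ if $\alpha<\alpha_*$. Suppose
$\alpha=\alpha_*+\gamma$ with $\gamma>0$. If $Z^\gamma_\xi$ is empty, take
$\beta=\alpha_*$. If it has a largest element $\zeta$ and $\zeta+1<\gamma$,
take $\beta=\alpha_*+\zeta+1$. Otherwise it is cofinal in $\gamma$, so there
is $\zeta\in Z^\gamma_\xi$ with $X^\alpha_\xi\subseteq\alpha_*+\zeta$. Take
$\beta=\alpha_*+\zeta$.
\end{proof}

We consider finite support iterations
$\langle\mathbb P_\alpha,\dot{\mathbb Q}_\beta\rangle$ in which
$\mathbb Q_\beta$ is Cohen forcing $2^{<\omega}$ for $\beta\notin S$, and is
$\mathbb L(W_\beta)$ for some ultrafilter $W_\beta$ when $\beta\in S$. Let
$g_\beta$ be the generic real added at $\beta$. Let $\B_\alpha$ be the
completion of $\mathbb P_\alpha$, with generic ultrafilter $G_\alpha$, and
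let $\B^\alpha_\xi$ be the complete subalgebra generated by the reals
$g_\beta$ with $\beta\in X^\alpha_\xi$. Put
\[
 V_\alpha=V[G_\alpha],\qquad G^\alpha_\xi=G_\alpha\cap\B^\alpha_\xi,\qquad
 V^\alpha_\xi=V[G^\alpha_\xi].
\]
By the ccc, each element of one of these algebras, and each real of the
corresponding model, depends on only countably many of the generating reals.
Since $\kappa$ is regular and uncountable,
$\B_\alpha=\bigcup_{\xi<\kappa}\B^\alpha_\xi$ and every real of $V_\alpha$
lies in some $V^\alpha_\xi$.

We describe our construction in the extension, but it is a recursion on
names in $V$, and its properties are forced by the largest condition. When
we say that a constructed object belongs to $V^\alpha_\xi$, we mean that it
has a $\B^\alpha_\xi$-name, and we fix one. Thus a family of such objects
indexed by a set in $V$ also belongs to $V^\alpha_\xi$. With this
convention, an ultrafilter $W$ of $V_\alpha$ is \emph{layered} if
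$W\cap V^\alpha_\xi\in V^\alpha_\xi$ for every $\xi<\kappa$.

For $\beta\le\alpha$ and $b\in\B_\alpha$, let $\pi_\beta(b)$ be the least
element of $\B_\beta$ above $b$. The map $\pi_\beta$ preserves joins, and
$\pi_\beta(b)\in G_\beta$ if and only if $b$ is compatible with every member
of $G_\beta$.

\begin{lemma}\label{matrix}
Suppose that $W_\gamma$ is layered for every $\gamma\in S\cap\alpha$. If
$\beta\in X^\alpha_\xi$ and $b\in\B^\alpha_\xi$, then
$\pi_\beta(b)\in\B^\beta_\xi$.
\end{lemma}

\begin{proof}
Define a finite support iteration
$\langle\mathbb R_\gamma:\gamma\le\alpha\rangle$ as follows. The iterand at
$\gamma\notin X^\alpha_\xi$ is trivial. At $\gamma\in X^\alpha_\xi$ it is
$2^{<\omega}$ if $\gamma\notin S$, and is
$\mathbb L(W_\gamma\cap V^\gamma_\xi)$, computed in $V^\gamma_\xi$, if
$\gamma\in S$.

By induction, $\mathbb R_\gamma$ is a complete suborder of
$\mathbb P_\gamma$, and its completion is generated by the $g_\zeta$ with
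$\zeta\in X^\alpha_\xi\cap\gamma$. For $\gamma\in X^\alpha_\xi$ this
completion is $\B^\gamma_\xi$ by Lemma \ref{rows}(2), so the next iterand is
well defined. The successor step follows from Lemma \ref{pure}(2). The limit
step is the standard fact that complete inclusion between two finite support
iterations passes to direct limits; see \cite{BF} or
\cite[Lemmas 4.2 and 4.3]{DS}.

Now $b$ is a join of conditions $p\in\mathbb R_\alpha$, and for each of them
$\pi_\beta(p)=p\restriction\beta\in\mathbb R_\beta$.
\end{proof}

\section{The construction of $\mathbb P$}

For $\beta\notin S$ put $c_\beta=g_\beta^{-1}\{1\}$. For $\xi<\kappa$ and
$j<\lambda$ put $c_{\xi,j}=c_{\lambda\cdot\xi+j}$. The sets $c_{\xi,j}$,
$j<\lambda$, form the block that guards row $\xi$. They belong to
$V^\alpha_{\xi+1}$ for every $\alpha\ge\alpha_*$.

By recursion on $\alpha<\lambda^+$ we define $\mathbb P_\alpha$ and
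ultrafilters $U^\alpha_a$ of $V_\alpha$, for
$a\in\mathcal A\cup\{\lambda\}$. The iteration is determined by setting
\[
 W_\beta=U^\beta_{a_\beta}\qquad(\beta\in S).
\]

\begin{definition}\label{suitable}
The system $\langle U^\alpha_a:a\in\mathcal A\cup\{\lambda\}\rangle$ is
\emph{suitable} if the following hold in $V_\alpha$.
\begin{enumerate}
\item[(S1)] Each $U^\alpha_a$ is layered and extends $U^\beta_a$ for all
$\beta<\alpha$.
\item[(S2)] For each $Y\subseteq\omega$ there is a countable
$e(Y)\subseteq\lambda$ such that
$Y\in U^\alpha_a\Leftrightarrow Y\in U^\alpha_\lambda$ whenever
$e(Y)\subseteq a\in\mathcal A$.
\item[(S3)] $U^\alpha_a$ avoids $c_{\xi,j}$ over $V^\alpha_\xi$ whenever
$\xi<\kappa$ and $j\in J^\alpha_\xi\setminus a$.
\item[(S4)] For each $\xi<\kappa$, the family
$\{c_{\xi,j}:j\in J^\alpha_\xi\}$ is sparse over $V^\alpha_\xi$.
\item[(S5)] If $\alpha=\beta+1$ with $\beta\notin S$, then
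$c_\beta\in U^\alpha_\lambda$, and each $f\in\omega^\omega\cap V_\beta$ is
constant or one-to-one on a member of $U^\alpha_\lambda$.
\end{enumerate}
\end{definition}

To begin, let all the $U^0_a$ be one and the same ultrafilter of $V$. This
system is suitable because each $J^0_\xi$ is empty. If suitable systems have
been chosen at all stages below $\alpha$, then $\mathbb P_\alpha$ is defined
and Lemma \ref{matrix} applies to it. Our poset is
$\mathbb P=\mathbb P_{\lambda^+}$, once we know that the recursion never
stops.

\section{Producing suitable systems of ultrafilters}

It remains to establish the following.

\begin{lemma}\label{step}
If $0<\alpha<\lambda^+$ and suitable systems have been chosen at all stages
below $\alpha$, then there is a suitable system at stage $\alpha$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The poset $\mathbb P$ is ccc, and it forces $\mathfrak c\le\lambda^+$
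because $(\lambda^+)^{\aleph_0}=\lambda^+$. Work in the extension. Any
$\lambda$ reals lie in a single $V_\beta$ with $\beta\in S$. The real
$g_\beta$ is dominating over $V_\beta$, and its range is not split by any
set in $V_\beta$. Hence $\mathfrak b=\mathfrak s=\mathfrak c=\lambda^+$. By
(S1) and (S5), $U=\bigcup_{\alpha<\lambda^+}U^\alpha_\lambda$ is a Ramsey
ultrafilter containing every $c_{\xi,j}$.

Let $y\subseteq\omega$ be infinite. Choose $\alpha\ge\alpha_*$ and $\xi$
with $y\in V^\alpha_\xi$, and use Lemma \ref{rows}(3) to pick
$j\in J^\alpha_\xi$. Applying (S4) to the sets
$\{\{m\}:m\in y\setminus n\}$, $n<\omega$, shows that
$y\setminus c_{\xi,j}$ is infinite. Thus
$\{c_{\xi,j}:\xi<\kappa,\ j<\lambda\}$ has no pseudo-intersection, and
$\pp(U)\le\lambda$.

Now let $F\subseteq U$ have size less than $\lambda$, and choose $\alpha$
with $F\subseteq U^\alpha_\lambda$. By the ccc, the set
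$\bigcup_{Y\in F}e(Y)$ given by (S2) is contained in some $a\in\mathcal A$.
Then $F\subseteq U^\alpha_a$. Choose $\beta\in S$ above $\alpha$ with
$a_\beta=a$. We have $F\subseteq W_\beta$, so the range of $g_\beta$ is a
pseudo-intersection of $F$. Hence $\pp(U)=\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
In every case $U^\alpha_a$ will extend the earlier $U^\beta_a$. If
$\alpha\ne\alpha_*$ and $\xi$ is not active at $\alpha$, the requirements
that (S1), (S3) and (S4) place on row $\xi$ are then inherited from the
stage $\beta$ given by Lemma \ref{rows}(4). So for $\alpha\ne\alpha_*$ we
need to check them only for active rows.

\medskip
\noindent\emph{Case 1: $\cf(\alpha)>\omega$.}
Every real of $V_\alpha$ appears at an earlier stage, so
$U^\alpha_a=\bigcup_{\beta<\alpha}U^\beta_a$ is an ultrafilter and (S2)
holds. Suppose that $\alpha\ne\alpha_*$ and $\xi$ is active. Each real of
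$V^\alpha_\xi$ lies in $V^\beta_\xi$ for all large $\beta\in X^\alpha_\xi$,
and $J^\alpha_\xi\subseteq J^\beta_\xi$ for all large such $\beta$. This
gives (S3) and (S4). It also gives (S1), since
\[
 U^\alpha_a\cap V^\alpha_\xi
 =\bigcup\{U^\beta_a\cap V^\beta_\xi:\beta\in X^\alpha_\xi\}.
\]

If $\alpha=\alpha_*$, then $V^\alpha_\xi=V_{\lambda\cdot\xi}$, so (S1)
holds. The sets $c_{\xi,j}$, $j<\lambda$, are mutually Cohen generic over
this model, which gives (S4). Finally, (S3) follows from an additional
property that the construction in Case 2 provides at the earlier successor
stages:
\begin{equation}\label{base}
 \text{if $\beta=\lambda\cdot\xi+j<\alpha_*$ and $j\in\lambda\setminus a$,
 then $U^{\beta+1}_a$ avoids $c_\beta$ over $V_\beta$.}
\end{equation}

\medskip
\noindent\emph{Case 2: $\alpha$ is a successor or $\cf(\alpha)=\omega$.}
The active rows form a nonempty final segment of $\kappa$. Let $\xi_0$ be
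the least of them. We choose in $V$ a countable set $K$ and ordinals
$\beta_k<\alpha$ for $k\in K$, and we define in $V_\alpha$ a sequence
$\langle k_i:i<\omega\rangle$ of members of $K$.
\begin{itemize}
\item In the \emph{Laver case}, $\alpha=\beta+1$ with $\beta\in S$. Let
$K=\omega^{<\omega}$, $\beta_k=\beta$ and $k_i=g_\beta\restriction i$.
\item In the \emph{Cohen case}, $\alpha=\beta+1$ with $\beta\notin S$. Let
$K=2^{<\omega}$, $\beta_k=\beta$ and $k_i=g_\beta\restriction i$.
\item In the \emph{limit case}, let $K=\omega$ and $k_i=i$. Let
$\langle\beta_k:k<\omega\rangle$ be an increasing sequence in
$X^\alpha_{\xi_0}$ cofinal in $\alpha$, with $\beta_0\ge\alpha_*$ if
$\alpha>\alpha_*$.
\end{itemize}
For every active $\xi$ we have $\beta_k\in X^\alpha_\xi$,
$J^\alpha_\xi\subseteq J^{\beta_k}_\xi$ and
$\langle k_i:i<\omega\rangle\in V^\alpha_\xi$.

\begin{fact}\label{G}
For each $k\in K$ there is an ultrafilter $\G_k\in V_{\beta_k}$ on
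$\B_\alpha$ such that:
\begin{enumerate}
\item[(a)] $G_{\beta_k}\subseteq\G_k$;
\item[(b)] for active $\xi$, $\G_k\cap\B^\alpha_\xi\in V^{\beta_k}_\xi$, and
$\G_k$ avoids $\dot c_{\xi,j}$ over $\B^\alpha_\xi$ for all
$j\in J^\alpha_\xi$;
\item[(c)] each $b\in G_\alpha$ belongs to $\G_{k_i}$ for all large $i$;
\item[(d)] in the Cohen case,
$\bv{k^\frown0^m\subseteq\dot g_\beta}\in\G_k$ for every $m$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Fact \ref{G}]
In the Laver case, work in $V_\beta$ and put
\[
 \G_k=\{b\in\B_\alpha:k\Vdash^*b\in\dot G_\alpha\}.
\]
By Lemma \ref{pure} this is an ultrafilter satisfying (a) and the first part
of (b). For active $\xi$ we have
$J^\alpha_\xi=J^\beta_\xi\setminus a_\beta$, so the second part of (b)
follows from (S3) at $\beta$ and Lemma \ref{laver}. If a tree in the generic
filter forces $b\in\dot G_\alpha$, then so does its restriction to any
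$g_\beta\restriction i$ extending its stem. This proves (c).

In the other two cases, (c) follows from (a) and (d). Fix $k$ and write
$\beta=\beta_k$. By recursion on $\xi\ge\xi_0$ we choose increasing
ultrafilters $\G^\xi\in V^\beta_\xi$ on $\B^\alpha_\xi$ with
$G^\beta_\xi\subseteq\G^\xi$. By Lemma \ref{matrix}, any such ultrafilter
satisfies
\begin{equation}\label{proj}
 b\in\G^\xi\ \Longrightarrow\
 \pi_\beta(b)\in\G^\xi\cap\B^\beta_\xi=G^\beta_\xi .
\end{equation}
In particular, each member of $\G^\xi$ is compatible with each member of
$G_\beta$.

Start with any $\G^{\xi_0}$ that extends $G^\beta_{\xi_0}$ and, in the Cohen
case, contains the elements listed in (d). At a limit $\eta$, the set
$G^\beta_\eta\cup\bigcup_{\xi_0\le\xi<\eta}\G^\xi$ is centered by
\eqref{proj}, and we extend it in $V^\beta_\eta$. At $\xi+1$ we extend, in
$V^\beta_{\xi+1}$, the union of $\G^\xi\cup G^\beta_{\xi+1}$ with
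\[
 \{\bv{\dot m\notin\dot c_{\xi,j}}: j\in J^\alpha_\xi,\ \dot m
 \text{ is a $\B^\alpha_\xi$-name of an integer not fixed by }\G^\xi\}.
\]
We must check that this subset of $\B^\alpha_{\xi+1}$ is centered.

Take $b\in\G^\xi$, $b'\in G^\beta_{\xi+1}$, a finite
$u\subseteq J^\alpha_\xi$, and $\B^\alpha_\xi$-names
$\dot m_1,\dots,\dot m_r$ not fixed by $\G^\xi$. For $\vec m\in\omega^r$ put
$b_{\vec m}=b\wedge\bigwedge_l\bv{\dot m_l=m_l}$, and let
\[
 R=\bigl\{\{m_1,\dots,m_r\}:\pi_\beta(b_{\vec m})\in G^\beta_\xi\bigr\}
 \in V^\beta_\xi .
\]
For each $n$, the element $b\wedge\bigwedge_l\bv{\dot m_l\ge n}$ belongs to
$\G^\xi$, and it is the join of those $b_{\vec m}$ with all $m_l\ge n$. So
$R$ is unbounded, by \eqref{proj}, Lemma \ref{matrix} and genericity. By
(S4) at $\beta$, there is $\vec m$ with $\pi_\beta(b_{\vec m})\in G_\beta$
and $m_l\notin c_{\xi,j}$ for all $l$ and all $j\in u$. Then $b_{\vec m}$ is
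compatible with
$b'\wedge\bigwedge_{l,j}\bv{m_l\notin\dot c_{\xi,j}}\in G_\beta$. Hence
$b\wedge b'\wedge\bigwedge_{l,j}\bv{\dot m_l\notin\dot c_{\xi,j}}\ne0$, as
required.

The ultrafilter $\G_k=\bigcup_\xi\G^\xi$ satisfies (a), (b) and (d).
\end{proof}

\begin{fact}\label{sparse}
Requirement (S4) holds at $\alpha$.
\end{fact}

\begin{proof}[Proof of Fact \ref{sparse}]
Suppose it fails for an active $\xi$. Then there are a finite
$u\subseteq J^\alpha_\xi$ and functions $h_1,\dots,h_r\in V^\alpha_\xi$ such
that, for every $n$, the set $\{h_1(n),\dots,h_r(n)\}$ is disjoint from $n$
and meets $c=\bigcup_{j\in u}c_{\xi,j}$. Take $\B^\alpha_\xi$-names
$\dot h_l$ and an element $b\in G_\alpha$ forcing this. By (c), choose $k$
with $b\in\G_k$. Put
\[
 F_n=\{m:\bv{\dot h_l(n)=m}\in\G_k\text{ for some }l\}.
\]
Then $|F_n|\le r$, $F_n\cap n=\emptyset$, and
$\langle F_n:n<\omega\rangle\in V^{\beta_k}_\xi$. For each $n$ there are $l$
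and $j\in u$ with $\bv{\dot h_l(n)\in\dot c_{\xi,j}}\in\G_k$. By (b), $\G_k$
fixes $\dot h_l(n)$, and by (a) the value belongs to $c_{\xi,j}$. So every
$F_n$ meets $c$, contrary to (S4) at $\beta_k$.
\end{proof}

\begin{fact}\label{D}
There is a layered ultrafilter $D$ of $V_\alpha$ which avoids $c_{\xi,j}$
over $V^\alpha_\xi$ for all $\xi<\kappa$ and $j\in J^\alpha_\xi$.
\end{fact}

\begin{proof}[Proof of Fact \ref{D}]
Choose increasing ultrafilters $D_\xi$ of the models $V^\alpha_\xi$,
extending arbitrarily at limits. Into $D_{\xi+1}$ put
$\omega\setminus h^{-1}[c_{\xi,j}]$ for every $j\in J^\alpha_\xi$ and every
$h\in V^\alpha_\xi$ that is not constant on a member of $D_\xi$. This is
possible by Fact \ref{sparse}, because for such $h_1,\dots,h_r$ and any
$Y\in D_\xi$, the set $\{\{h_1(n),\dots,h_r(n)\}:n\in Y\}$ is unbounded and
belongs to $V^\alpha_\xi$. Let $D=\bigcup_\xi D_\xi$.
\end{proof}

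We now define the system. In the Cohen case, say that $a$ is \emph{marked}
if $\beta\ge\alpha_*$, or if $\beta=\lambda\cdot\xi+j<\alpha_*$ with
$j\in a$. In particular $\lambda$ is marked. For marked $a$ and $n\ge|k|$
put
\[
 t_a(k,n)=k^\frown0^{n-|k|}{}^\frown1 .
\]
In every other situation, including the Laver and limit cases, put
$t_a(k,n)=k$. For a $\B_\alpha$-name $\dot Y$ of a subset of $\omega$, let
\[
 \dot Y^{a,k}=\{n:\bv{n\in\dot Y}\in\G_{t_a(k,n)}\}\in V_{\beta_k}.
\]
If $Y$ is the value of $\dot Y$, declare that
\begin{equation}\label{def}
 Y\in U^\alpha_a\iff
 \{i:\dot Y^{a,k_i}\in U^{\beta_{k_i}}_a\}\in D .
\end{equation}

\begin{fact}\label{conv}
Formula \eqref{def} defines ultrafilters satisfying (S1) and (S2).
\end{fact}

\begin{proof}[Proof of Fact \ref{conv}]
If $b\in G_\alpha$, then for all large $i$ we have $b\in\G_{t_a(k_i,n)}$ for
every $n$. This follows from (a) and (d) in the Cohen case, and from (c)
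otherwise. So \eqref{def} does not depend on the name chosen for $Y$. The
map $\dot Y\mapsto\dot Y^{a,k}$ preserves Boolean operations, so
$U^\alpha_a$ is an ultrafilter. If $\dot Y$ is a $\B_\gamma$-name with
$\gamma<\alpha$, then $\dot Y^{a,k_i}=Y$ for all large $i$, by (a). Hence
$U^\alpha_a$ extends $U^\gamma_a$, and in particular it is free.

Let $\xi$ be active and let $\dot Y$ be a $\B^\alpha_\xi$-name. Then
$\dot Y^{a,k}\in V^{\beta_k}_\xi$ by (b). To evaluate \eqref{def} we
therefore need only $D\cap V^\alpha_\xi$, the sequence
$\langle k_i:i<\omega\rangle$, and the traces $\G_k\cap\B^\alpha_\xi$ and
$U^{\beta_k}_a\cap V^{\beta_k}_\xi$ for $k\in K$. These data belong to
$V^\alpha_\xi$, so $U^\alpha_a\cap V^\alpha_\xi$ does too.

For (S2), let $e(Y)$ be the union of the countable sets
$e(\dot Y^{\lambda,k})$, $k\in K$, given by (S2) at the stages $\beta_k$. In
the Cohen case with $\beta=\lambda\cdot\xi+j<\alpha_*$, add $j$ to this set.
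If $e(Y)\subseteq a$, then $t_a=t_\lambda$, and the set of indices $i$ in
\eqref{def} is the same for $a$ as for $\lambda$.
\end{proof}

\begin{fact}\label{good}
Requirement (S3) holds at $\alpha$.
\end{fact}

\begin{proof}[Proof of Fact \ref{good}]
Let $\xi$ be active, $j\in J^\alpha_\xi\setminus a$ and $c=c_{\xi,j}$.
Suppose that $h$ has a $\B^\alpha_\xi$-name $\dot h$ and that
$h^{-1}[c]\in U^\alpha_a$. Put
\[
 E_{k,m}=\{n:\bv{\dot h(n)=m}\in\G_{t_a(k,n)}\}.
\]
For fixed $k$, these sets form a disjoint sequence in $V^{\beta_k}_\xi$. By
(a) and (b),
\[
 (\dot h^{-1}[\dot c])^{a,k}=\bigcup_{m\in c}E_{k,m}.
\]
Suppose this union belongs to $U^{\beta_k}_a$. Apply (S3) at $\beta_k$ to
the function with value $m$ on $E_{k,m}$ and value $0$ outside all these
sets. It follows that $E_{k,m}\in U^{\beta_k}_a$ for some $m\in c$.

Let $\bar h(i)$ be the $m$ with $E_{k_i,m}\in U^{\beta_{k_i}}_a$, or $0$ if
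there is none. Then $\bar h\in V^\alpha_\xi$. We have shown that, for
$D$-almost all $i$, such an $m$ exists and lies in $c$. Since $D$ avoids $c$
over $V^\alpha_\xi$, a single $m$ serves for $D$-almost all $i$. By
\eqref{def}, $h^{-1}\{m\}\in U^\alpha_a$.
\end{proof}

It remains to verify (S5) and \eqref{base}, so assume we are in the Cohen
case. Each set $(\dot c_\beta)^{\lambda,k}$ contains $\omega\setminus|k|$,
and hence $c_\beta\in U^\alpha_\lambda$. Suppose that
$f\in\omega^\omega\cap V_\beta$ is not constant on any member of
$U^\beta_\lambda$. It is one-to-one on
\[
 Y=\{n\in c_\beta:f(n)\notin f[c_\beta\cap n]\}.
\]
Form $\dot Y$ from a $\B_\beta$-name for $f$. By (a) and (d), for every $k$,
\[
 \dot Y^{\lambda,k}\supseteq
 \{n\ge|k|:f(n)\ne f(m)\text{ for all }m<|k|\}\in U^\beta_\lambda .
\]
So $Y\in U^\alpha_\lambda$, and (S5) holds.

Finally, suppose that $a$ is not marked, and let $h\in V_\beta$ satisfy
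$h^{-1}[c_\beta]\in U^\alpha_a$. Take a $\B_\beta$-name $\dot h$ for it. By
(a) and (d),
\[
 (\dot h^{-1}[\dot c_\beta])^{a,k}=h^{-1}\bigl[k^{-1}\{1\}\bigr].
\]
This set belongs to $U^\beta_a$ for some $k$. Since $k^{-1}\{1\}$ is finite,
$h$ is constant on a member of $U^\beta_a$. This proves \eqref{base} and
completes the proof of the lemma.
\end{proof}

\end{document}
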